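\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\TB}{TB}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title[Concordant strongly quasipositive links]{The HOMFLY polynomial distinguishes infinitely many concordant strongly quasipositive links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K14, 20F36}
\keywords{Concordance, strongly quasipositive links, HOMFLY polynomial}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Tru\"ol's theorem that the smooth concordance class of a non-trivial strongly quasipositive link contains infinitely many strongly quasipositive links. We tie the same slice knot into all bands of a quasipositive Seifert surface. The HOMFLY polynomials of the resulting links are values of a single polynomial in one variable, and evaluating it at $0$ and $1$ shows that it is not constant.
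\end{abstract}

\maketitle

\section{Introduction}

All links in this note are smooth, oriented and contained in $S^3$. Let $\sigma_1,\dots,\sigma_{n-1}$ be the Artin generators of the braid group $B_n$. A \emph{strongly quasipositive word} in $B_n$ is a finite product of letters
\[
\sigma_{i,j}=(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,(\sigma_i\cdots\sigma_{j-2})^{-1},\qquad 1\le i<j\le n,
\]
and the closures of such words are the \emph{strongly quasipositive links}. Two links are \emph{(smoothly) concordant} if, placed at the two ends of $S^3\times[0,1]$, they cobound disjoint, smoothly embedded, oriented annuli, each running from one end to the other. A link is \emph{non-trivial} if it is not an unlink.

We prove the following theorem. Its first sentence is the main result of Tru\"ol's paper \cite{Tru22}.

\begin{theorem}\label{thm:main}
If $L$ is a non-trivial strongly quasipositive link, then infinitely many pairwise non-isotopic strongly quasipositive links are smoothly concordant to $L$. They can be chosen to have pairwise distinct HOMFLY polynomials.
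\end{theorem}

Narrower notions of positivity behave differently. A concordance class contains at most one algebraic knot, by Litherland \cite{Lit79}, and only finitely many positive knots, by Baader--Dehornoy--Liechti \cite{BDL18}. Baker \cite{Bak16} conjectured that it contains at most one fibered strongly quasipositive knot, and he recorded examples of Hedden which show that fiberedness cannot be dropped.

Tru\"ol's links arise by repeatedly tying the mirror $C$ of the knot $9_{46}$ into one band of a quasipositive Seifert surface for $L$. Most of her proof serves to tell these links apart. She finds a band whose meridian bounds no disk in the link complement, using the incompressibility of quasipositive surfaces and an innermost circle argument. She then treats two cases, one of which relies on a theorem of Kouno--Motegi \cite{KM94} on satellite knots. A variant sketched in \cite[Section~3]{Tru22}, suggested by a referee, uses the same band and simplicial volume.

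We keep Tru\"ol's operation and her knot $C$, but we apply the operation to \emph{every} band. If a knot $K$ is tied into all bands of the surface $F$, the HOMFLY polynomial of the boundary becomes $Q(\lambda_K)$, where the polynomial $Q$ depends only on $F$ and the scalar $\lambda_K$ only on $K$. The value $Q(1)$ records the number of components of $L$, and $Q(0)$ records the Euler characteristic of $F$. These two numbers differ, so $Q$ is not constant. There is thus no band to select and no case distinction. Genus bounds, incompressibility and the topology of link complements are not used.

\begin{rem}
Lemma~\ref{lem:concordance} below is standard, and the statement of Lemma~\ref{lem:qp} is due to Tru\"ol. We prove both. Our proof of the latter splices a quasipositive annulus into the surface, as hers does (see \cite[Section~2]{Rud92} for a precursor), but a braid relation takes the place of her pictured isotopies. Lemma~\ref{lem:skein} is a routine instance of linear skein theory \cite{LM87}. Sums similar to our $Q$ appear in Rudolph's framed polynomial \cite{Rud90} and in Yamada's invariant of spatial graphs \cite{Yam89}. Kauffman--Lopes \cite[Section~5]{KL16} mention the problem of distinguishing knots obtained by knotting a band, and use the Jones polynomial in an example. Our contribution is the argument of Section~\ref{sec:proof}.
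\end{rem}

\textbf{Organization.} Section~\ref{sec:prelim} lists the known facts that we use. Section~\ref{sec:tying} describes the effect of tying a knot into one band, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\section{Quasipositive surfaces, annuli and the HOMFLY polynomial}\label{sec:prelim}

Seifert surfaces are oriented and may be disconnected. The closure of a strongly quasipositive word $\beta$ in $B_n$ bounds the following Seifert surface $F(\beta)$ \cite{Rud83}. Stack $n$ horizontal rectangular disks $D_1,\dots,D_n$, numbered from top to bottom. For each letter $\sigma_{i,j}$, in order from left to right, join the front edges of $D_i$ and $D_j$ by a band with a positive half twist that passes in front of the disks between them. Surfaces ambient isotopic to some $F(\beta)$ are called \emph{quasipositive}. The \emph{graph} of $\beta$ has vertices $1,\dots,n$ and an edge $ij$ for each letter $\sigma_{i,j}$.

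We write $A(K,s)$ for the annulus whose core is the knot $K$ and whose oriented boundary components have linking number $-s$. For instance, $F(\sigma_1^2)=A(U,-1)$, where $U$ is the unknot. Rudolph showed that $A(K,s)$ is quasipositive whenever $s$ is at most the maximal Thurston--Bennequin number $\TB(K)$; see \cite[Proposition~1]{Rud95} and \cite[Proposition~1]{Rud92}.

The HOMFLY polynomial $P(L)\in\Z[v^{\pm1},z^{\pm1}]$ is determined by
\[
P(U)=1\qquad\text{and}\qquad v^{-1}P(L_+)-vP(L_-)=zP(L_0).
\]
It is multiplicative under connected sum, and adding a split unknot multiplies it by $\delta=(v^{-1}-v)/z$. For a knot $K$, the specialization $p(K)=P(K)|_{z=0}\in\Z[v^{\pm1}]$ is defined and takes the value $1$ at $v=1$. If $L$ has components $K_1,\dots,K_r$ and $\lk(L)$ is the sum of their pairwise linking numbers, then $\delta^{1-r}P(L)$ contains no negative powers of $z$, and
\begin{equation}\label{eq:lowest}
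\bigl(\delta^{1-r}P(L)\bigr)\big|_{z=0}=v^{2\lk(L)}\,p(K_1)\cdots p(K_r)\neq0 .
\end{equation}
These facts follow from the skein relation by induction; see \cite[Proposition~22]{LM87} or \cite[Section~1.4]{Rud92} for~\eqref{eq:lowest}.

As in \cite{Tru22}, let $C$ be the mirror of $9_{46}$. According to the knot tables \cite{KnotInfo}, the knot $C$ is slice and invertible, with
\[
\TB(C)=-1\qquad\text{and}\qquad p(C)=2-v^2-v^4+v^6 .
\]
In particular, $A(C,-1)$ is quasipositive. All we need to know about $p(C)$ is that it is not constant.

\section{Tying a knot into a band}\label{sec:tying}

A \emph{band} of a Seifert surface $F$ is a rectangle $b=F\cap B$, where $B$ is a ball and the pair $(B,b)$ is diffeomorphic to $(D^2,[-\frac12,\frac12])\times[0,1]$. A \emph{strip} is an oriented rectangle in $B$ that agrees with $b$ near its two ends and otherwise lies in the interior of $B$. Up to isotopy fixing $\partial B$, a strip is determined by its \emph{type} $(K,t)$, which consists of the knot type $K$ of its core and its number $t\in\Z$ of full twists. We count twists so that replacing a band of $A(U,s)$ by a strip of type $(K,t)$ produces $A(K,s+t)$.

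To \emph{tie $K$ into $b$} is to replace $b$ by a strip of type $(K,0)$. Tying in two knots, one after the other, amounts to tying in their connected sum. The knots that we tie will be connected sums of copies of $C$. They are invertible, so we do not keep track of the directions of cores.

\begin{lem}\label{lem:concordance}
Tying a slice knot $K$ into a band $b$ of $F$ preserves the concordance class of $\partial F$.
\end{lem}

\begin{proof}
Since $K$ is slice, there is a smooth square in $B\times[0,1]$ that runs from the core of $b$ to an arc of knot type $K$ and is a product over the endpoints. The band $b$ prescribes a non-vanishing normal vector field along three sides of the square. Extend it over the square, and push the square off itself in both directions along this field. Together with $(\partial F\setminus B)\times[0,1]$, the two push-offs form a concordance that starts at $\partial F$. It ends at the link obtained by replacing $b$ with a strip of some type $(K,t)$, where $t$ does not depend on the part of $F$ outside $B$. Linking numbers are concordance invariants, so the case $F=A(U,0)$ shows that $t=0$.
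\end{proof}

\begin{lem}\label{lem:qp}
Let $b$ be the band of $F(\beta)$ given by a letter of a strongly quasipositive word $\beta$. Up to ambient isotopy, tying $C$ into $b$ produces $F(\beta')$ for a strongly quasipositive word $\beta'$. The knotted strip corresponds to a chain of bands and disks of $F(\beta')$, and the other bands of $F(\beta)$ correspond to the remaining bands of $F(\beta')$.
\end{lem}

\begin{proof}
Choose a strongly quasipositive word $\alpha$ in some $B_k$ with $F(\alpha)$ isotopic to $A(C,-1)$. A disk that carries only one band can be removed together with this band, so we may assume that the graph of $\alpha$ is a cycle. After a cyclic permutation of the letters, we have $\alpha=\sigma_{a,k}\,\alpha_0$ for some $a<k$. Change one index to obtain
\[
\omega=\sigma_{a,k+1}\,\alpha_0\in B_{k+1}.
\]
The graph of $\omega$ is a path from $k$ to $k+1$ through all other vertices.

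Let $\sigma_{i,j}$ be the letter that gives $b$. Insert $k-1$ new disks directly above $D_i$. Replace $b$ by the bands of $\omega$, letting the indices $1,\dots,k-1$ stand for the new disks, $k$ for $D_i$, and $k+1$ for $D_j$. This respects the order of the disks. After renumbering, the result is $F(\beta')$ for a strongly quasipositive word $\beta'$.

We may place the new bands in a box in front of the disks that contains $b$ and misses the other old bands. Each new disk carries exactly two bands, both new. Shrink it to a thin neighborhood of the segment of its front edge between these bands, and push it into the box. The new disks and bands then form a single strip $b'$ in the box, running from $D_i$ to $D_j$; see Figure~\ref{fig:substitution}. Slide its ends along the front edges to those of $b$. Up to rescaling the box, neither $b$ nor $b'$ depends on $\beta$, $i$ or $j$. Hence $F(\beta')$ is obtained from $F(\beta)$ by replacing $b$ with a strip whose type $(K,t)$ depends only on $\omega$.

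We can therefore compute $(K,t)$ in one example. For the second letter of $\beta=\sigma_1^2\in B_2$, we get $\beta'=\sigma_k\omega$ and $F(\beta')=A(K,t-1)$. The braid relations give $\sigma_k\sigma_{a,k+1}=\sigma_{a,k}\sigma_k$, so
\[
\beta'=\sigma_{a,k}\,\sigma_k\,\alpha_0 .
\]
Up to conjugation, this is a Markov stabilization of a conjugate of $\alpha$. Thus $\partial A(K,t-1)$ is isotopic to $\partial A(C,-1)$. Comparing components and linking numbers, we find $K=C$ and $t=0$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=4.5mm,y=-3.6mm,thick]
\draw (-7,8) node[left]{$D_i$} -- (-3,8);
\draw (-7,10) node[left]{$D_j$} -- (-3,10);
\draw (-5,8) -- node[right]{$b$} (-5,10);
\node at (-1.5,9) {$\longrightarrow$};
\foreach \yy/\xa/\xb in {1/3/8,2/2/5,3/1/4,4/3/7,5/2/6,6/5/8,7/4/7,8/0/9,10/0/9}
  {\draw (\xa,\yy) -- (\xb,\yy);}
\foreach \xx/\ya/\yb in {1/3/10,2/2/5,3/1/4,4/3/7,5/2/6,6/5/8,7/4/7,8/1/6}
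  {\draw[white,line width=4pt] (\xx,\ya+0.3) -- (\xx,\yb-0.3);
   \draw (\xx,\ya) -- (\xx,\yb);}
\node at (8.9,3.5) {$b'$};
\end{tikzpicture}
\caption{The substitution for $\omega=\sigma_{3,9}\sigma_{2,5}\sigma_{1,4}\sigma_{3,7}\sigma_{2,6}\sigma_{5,8}\sigma_{4,7}\sigma_{1,6}$, which comes from the word for $A(C,-1)$ given in \cite{Tru22}. Horizontal segments stand for disks and vertical ones for bands. The proof does not depend on this choice.}
\label{fig:substitution}
\end{figure}

For a knot $K$, we define
\begin{equation}\label{eq:lambda}
\lambda_K=\frac{\delta^{-1}P(\partial A(K,0))-\delta^{-2}}{1-\delta^{-2}}\in\Q(v,z).
\end{equation}

\begin{lem}\label{lem:skein}
Let $b$ be a band of a Seifert surface $F$. Let $F'$ be obtained from $F$ by tying $K$ into $b$, and $F^\circ$ by deleting $b$. Then
\[
P(\partial F')=\lambda_K\,P(\partial F)+\frac{1-\lambda_K}{\delta}\,P(\partial F^\circ).
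\]
\end{lem}

\begin{proof}
The two long edges of the knotted strip form a tangle in $B$, whose four endpoints point alternately inwards and outwards. Apply the skein relation to a diagram of this tangle until only descending diagrams remain, and trade split unknots for factors $\delta$. What is left is a linear combination of the two crossingless tangles, which are those of $\partial F$ and $\partial F^\circ$. Hence
\[
P(\partial F')=\lambda\,P(\partial F)+\mu\,P(\partial F^\circ)
\]
with coefficients $\lambda$ and $\mu$ that do not depend on the part of $F$ outside $B$. If $F$ consists of two disks joined by $b$, then $F$ and $F'$ are disks, so $1=\lambda+\mu\delta$. If $F=A(U,0)$, then $F^\circ$ is a disk, so $P(\partial A(K,0))=\lambda\delta+\mu$. The solution of these two equations is $\lambda=\lambda_K$ and $\mu=(1-\lambda_K)/\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

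\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $L=\partial F$ with $F=F(\beta)$, where $\beta$ is a strongly quasipositive word with $\ell$ letters in $B_n$. Let $r$ be the number of components of $L$. Every component of $F$ has non-empty boundary and Euler characteristic at most $1$, with equality only for a disk. As $L$ is not an unlink, some component is not a disk, and so
\begin{equation}\label{eq:chi}
n-\ell=\chi(F)<r .
\end{equation}

For $m\ge1$, let $C_m$ be the connected sum of $m$ copies of $C$. Tie $C_m$ into each of the $\ell$ bands of $F$, and let $L_m$ be the boundary of the resulting surface. Applying Lemmas~\ref{lem:concordance} and~\ref{lem:qp} a total of $\ell m$ times, we see that $L_m$ is concordant to $L$ and strongly quasipositive.

For a subset $S$ of the $\ell$ bands, let $F_S$ be obtained from $F$ by deleting the bands in $S$. Lemma~\ref{lem:skein}, applied to each band in turn, gives
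\[
P(L_m)=Q(\lambda_{C_m}),\qquad\text{where}\quad
Q(x)=\sum_{S}x^{\ell-|S|}\Bigl(\frac{1-x}{\delta}\Bigr)^{|S|}P(\partial F_S).
\]
Here $Q$ is a polynomial over the field $\Q(v,z)$, of degree at most $\ell$, that does not depend on $m$. At $x=1$ only the empty set contributes to the sum. At $x=0$ only the set of all bands contributes, and for this set $F_S$ consists of $n$ disks. Thus
\[
Q(1)=P(L)\qquad\text{and}\qquad Q(0)=\delta^{\,n-\ell-1}.
\]
Multiply both values by $\delta^{1-r}$ and set $z=0$. The first result is non-zero by~\eqref{eq:lowest}. The second is zero by~\eqref{eq:chi}, because $\delta^{-1}$ vanishes at $z=0$. So $Q$ is not constant, and it takes each value at most $\ell$ times.

Finally, \eqref{eq:lambda} and~\eqref{eq:lowest} give
\[
\lambda_{C_m}\big|_{z=0}=p(C_m)^2=p(C)^{2m}.
\]
Since $p(C)$ is not constant, the $\lambda_{C_m}$ are pairwise distinct. Therefore at most $\ell$ of the links $L_1,L_2,\dots$ share any given HOMFLY polynomial, and an infinite subsequence has pairwise distinct HOMFLY polynomials.
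\end{proof}

\end{document}
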